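\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Bez}{Bez}

\begin{document}
\title{Adjoint curves and Poncelet polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The non-adjacent sides of an $n$-gon meet on a unique curve of degree $n-3$, its adjoint. We prove a global Torelli theorem for this curve: for $n\geq 10$, two distinct convex $n$-gons have the same adjoint if and only if they are inscribed in a common conic and circumscribed about a common conic. The same holds for complex polygons, once the adjoint is equipped with its natural theta characteristic. Both statements fail for $n=8$ and $n=9$. We attach to two such polygons a double plane branched along a sextic. Unless it degenerates, this is a K3 surface on which the polygons are fibres of an elliptic fibration, and the bound on $n$ comes from the K3 lattice.
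\end{abstract}

\section{Introduction}

Extend the sides of a convex $n$-gon to lines in the projective plane. Besides the vertices, these lines have $n(n-3)/2$ intersection points, and exactly one curve of degree $n-3$ contains all of them. This is the \emph{adjoint curve} of the polygon.

Its equation is the common denominator of Wachspress's barycentric coordinates \cite{Wac,War,KR}. It is also the numerator of the canonical form of the polygon in the theory of positive geometries \cite{ABL,polypols}. The poles of the canonical form are the sides, so it is natural to ask whether the zeros determine the poles. In other words, what are the fibres of the map that sends a polygon to its adjoint?

The study of this map was proposed by Kohn, Shapiro and Sturmfels \cite{KSS}, who regard its image as a moduli space of Wachspress varieties. Its fibres have positive dimension for $n\leq 6$. For $n=7$ it is generically finite \cite{polypols}, and Agostini, Plaumann, Sinn and Wesner \cite{APSW} proved that its degree is $864=24\times36$. Their starting point is that a polygon induces an even theta characteristic on its adjoint. Br\"user, Kummer and Pavlov \cite{BKP} constructed tridiagonal determinantal representations of adjoints of polygons, and Br\"user \cite{Bru} described the fibres of the analogous map for regions bounded by three conics.

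The adjoint map is never injective. The adjoint of a regular polygon consists of concentric circles, together with the line at infinity if $n$ is even, so it does not change when the polygon is rotated. More generally, by an argument that goes back to Darboux, it does not change when a polygon turns between two conics as in Poncelet's porism. We show that from ten sides on there is no other ambiguity. \emph{For $n\geq10$, two distinct convex $n$-gons have the same adjoint exactly when they are inscribed in a common conic and circumscribed about a common conic.} No genericity or smoothness is assumed. For complex polygons we prove the same statement with the adjoint replaced by the pair of the adjoint and its theta characteristic. The bound $n\geq 10$ is optimal in both cases. These results are collected in Theorem~\ref{thm:main}.

The proof rests on a polynomial identity. Let $f$ and $g$ be the products of the equations of the sides of two polygons with the same adjoint $\{A=0\}$. If the theta characteristics agree, then $fg$ is a square modulo $A$. Since the polygons are singular where they meet the adjoint, it is even a square modulo $A^2$:
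\[ h^2-fg=A^2B. \]
The form $B$ has degree six, whatever the value of $n$. If the double plane $w^2=B$ is a K3 surface, the two polygons lift to fibres of an elliptic fibration, and the Picard number is at least $2n$. This gives $n\leq 10$, and an Arf invariant excludes $n=10$. Poncelet's two conics appear when $B$ degenerates to a conic plus a double conic. Finally, we use hyperbolicity to show that convex polygons with the same adjoint always induce the same theta characteristic.

Section~\ref{sec:adjoints} fixes notation, treats Poncelet polygons and reduces the main result to two statements, formulated in Lemma~\ref{lem:reduction}. We construct the sextic in Section~\ref{sec:sextic} and study its double plane in Section~\ref{sec:planes}. Section~\ref{sec:convex} deals with convex polygons. The examples with eight and nine sides are in Section~\ref{sec:examples}.

\section{Adjoints of polygons}\label{sec:adjoints}

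Throughout, $n\geq7$ and $m=n-3$, so that $2m>n$. An \emph{$n$-gon} $P$ consists of $n$ distinct lines $L_i=\{\ell_i=0\}$, $i\in\Z/n$, in the complex projective plane, no three of them concurrent. These lines are its \emph{sides}. Two $n$-gons that differ by a dihedral relabelling are considered equal. We write $p_{ij}=L_i\cap L_j$. The points $p_{i,i+1}$ are the \emph{vertices}, and the other $p_{ij}$ are the \emph{residual points}. Three consecutive vertices are never collinear. We call $f=\ell_1\cdots\ell_n$ the equation of $P$. The $n$-gon is \emph{convex} if its sides are spanned by the consecutive edges of a convex polygon in some affine chart of $\P^2(\R)$.

By \cite[Proposition 2.2]{polypols}, exactly one curve $C=\{A=0\}$ of degree $m$ contains the residual points, and it contains no side and no vertex. Since each side carries $m$ residual points, it meets $C$ transversally in these points and nowhere else. Hence $C$ is smooth at the residual points. It is reduced, because each of its components meets $L_1$, but it may be singular or reducible. As for any plane curve, the sections of $\sO_C(k)$ are restrictions of forms of degree $k$. Note that $P$ is determined by $f$ and $C$: the vertices are the nodes of $\{f=0\}$ that do not lie on $C$.

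Let $R_P$ be the sum of the residual points, a Cartier divisor on $C$, and let $H$ be the class of a line. The form $f$ cuts out $2R_P$, so
\[ \eta_P=\sO_C(R_P-3H) \]
is a square root of $\sO_C(n-6)=\omega_C$. This is the theta characteristic introduced in \cite[Section 2]{APSW}. We call $(C,\eta_P)$ the \emph{adjoint pair} of $P$.

\subsection{Poncelet polygons}

We say that $P$ is a \emph{Poncelet polygon} if its sides are tangent to a smooth conic $D$ and its vertices lie on a conic $G$, which we allow to be singular. Two distinct $n$-gons form a \emph{Poncelet pair} if this holds for both with the same $D$ and $G$.

The conic $G$ contains no side, since otherwise $n-2$ consecutive vertices would be collinear. Thus every side meets $G$ exactly in its two vertices. It follows that $G$ contains no residual point, and that $G$ is either smooth or a pair of lines with $n/2$ vertices on each. Both conics are determined by $P$. If $P$ is convex, both are real and smooth.

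The next result is in essence Darboux's proof of Poncelet's theorem \cite{Dar}; see \cite{Val} for a modern account and \cite{Sch} for the finer geometry of the residual points.

\begin{proposition}\label{prop:poncelet}
\begin{enumerate}
\item[(1)] The two polygons of a Poncelet pair have the same adjoint pair.
\item[(2)] A Poncelet polygon $P$ moves in a non-constant one-parameter family of Poncelet polygons with the same two conics. If $P$ is convex, the family can be chosen to consist of convex polygons.
\item[(3)] The adjoint of a Poncelet polygon is reducible.
\end{enumerate}
\end{proposition}

\begin{proof}
Identify $D$ with $\P^1$, and identify an unordered pair $\{x,y\}$ with the intersection point of the tangents at $x$ and $y$. Ternary forms of degree $d$ then become symmetric forms of bidegree $(d,d)$ in $x,y$. A polygon $P$ circumscribed about $D$ has equation $f=\varphi(x)\varphi(y)$ for a binary form $\varphi$ of degree $n$. For a second binary form $\psi$ of degree $n$, the B\'ezoutian
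\[ \Bez(\varphi,\psi)=\frac{\varphi(x)\psi(y)-\varphi(y)\psi(x)}{x-y} \]
is a ternary form of degree $n-1$ that vanishes at all $p_{ij}$. It is zero only if $\psi\in\C\varphi$.

(1) Let the second polygon $Q$ have equation $g=\psi(x)\psi(y)$. Given $D$ and $G$, a side determines its two vertices and a vertex determines its two sides. So $P$ and $Q$ share no side and no vertex. The B\'ezoutian therefore vanishes at $2n$ points of $G$, with $n$ on each line if $G$ is singular. By B\'ezout's theorem it equals $G\cdot A$ for a form $A$ of degree $m$. This form vanishes at the residual points of both polygons, so it defines the adjoint $C$ of both. For $h=\frac12(\varphi(x)\psi(y)+\varphi(y)\psi(x))$ we have
\[ h^2-fg=\tfrac14(x-y)^2G^2A^2 . \]
Hence $h$ cuts out $R_P+R_Q$ on $C$, and $R_P+R_Q\sim nH\sim 2R_P$.

(2) The forms of degree $n-1$ vanishing at all $p_{ij}$ have the basis $f/\ell_1,\dots,f/\ell_n$. By a dimension count, each of them is a B\'ezoutian $\Bez(\varphi,\psi)$. In particular, $GA=\Bez(\varphi,\psi)=\Bez(\varphi+t\psi,\psi)$ for some $\psi\notin\C\varphi$. For small $t$, the roots of $\varphi+t\psi$ define pairwise distinct polygons $P_t$ close to $P$. Their vertices lie on $\{GA=0\}$ but not on $C$, so they lie on $G$. If $P$ is convex, all choices can be made over $\R$, and $P_t$ is convex for small real $t$.

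(3) The resultant of the binary quadrics $G(x,\cdot)$ and $G(y,\cdot)$ is a symmetric form of bidegree $(4,4)$ divisible by $(x-y)^2$. It is nonzero: otherwise $G$ would contain a tangent of $D$, which passes through a vertex and is therefore a side. So the quotient defines a conic. This conic contains the point $p_{13}$ of every $P_t$, hence infinitely many points of $C$. As $m\geq4$, the curve $C$ is reducible.
\end{proof}

It remains to prove the converse of part (1), which we split into a complex and a real statement.

\begin{lemma}\label{lem:reduction}
Suppose that the following hold for a given $n$.
\begin{enumerate}
\item[$(*)$] Two distinct $n$-gons with the same adjoint pair form a Poncelet pair.
\item[$(**)$] Two convex $n$-gons with the same adjoint have the same adjoint pair.
\end{enumerate}
Then two distinct convex $n$-gons have the same adjoint if and only if they form a Poncelet pair. Moreover, a convex $n$-gon is the only convex polygon with its adjoint if and only if it is not a Poncelet polygon.
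\end{lemma}

\begin{proof}
One implication of the first claim is $(**)$ followed by $(*)$, and the other is Proposition~\ref{prop:poncelet}(1). The second claim then follows from Proposition~\ref{prop:poncelet}(2), since the degree of the adjoint determines the number of sides.
\end{proof}

We prove $(*)$ for $n\geq10$ in Corollary~\ref{cor:three}, and $(**)$ for all $n\geq 7$ in Theorem~\ref{thm:convex}.

\section{Polygons and plane sextics}\label{sec:sextic}

In this section and the next, $P$ and $Q$ are distinct $n$-gons with equations $f$ and $g$ and with the same adjoint pair. The symbols $L_i$ and $p_{ij}$ refer to $P$. Every statement about $P$ also holds for $Q$, by symmetry.

\subsection{The sextic of two polygons}

The first step below, a square root of $fg$ modulo $A$, is familiar from Dixon's theory of contact curves \cite{Dix}. The point is that it can be improved by one order.

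\begin{proposition}\label{prop:sextic}
There are a form $h$ of degree $n$ and a nonzero form $B$ of degree $6$ with
\begin{equation}\label{eq:sextic}
h^2-fg=A^2B .
\end{equation}
The form $h$ cuts out $R_P+R_Q$ on $C$. In a neighbourhood of each point of this divisor in an affine chart, there are holomorphic functions $s,s'$ such that
\begin{equation}\label{eq:local}
f\equiv s^2,\qquad h\equiv ss',\qquad g\equiv s'^2 \pmod{A^2}.
\end{equation}
\end{proposition}

\begin{proof}
Near a point $p$ of $R_P+R_Q$, choose local coordinates $x,y$ with $A=y$, and write $f\equiv f_0(x)+yf_1(x)$ modulo $y^2$. If $p\notin R_P$, then $f_0$ is a unit. If $p\in R_P$, then $f_0$ has order two, and $f_1(0)=0$ because $f$ is singular at $p$. In both cases
\[ s=\sqrt{f_0}+\frac{yf_1}{2\sqrt{f_0}} \]
is holomorphic and $f\equiv s^2$ modulo $A^2$. In the same way we find $s'$.

Since $R_P+R_Q\sim2R_P\sim nH$, some form $h_0$ of degree $n$ cuts out $R_P+R_Q$. The function $fg/h_0^2$ is regular and invertible on $C$, hence constant. After rescaling $h_0$ we have $fg-h_0^2=Au$ with $\deg u=n+3$. Near $p$, choose the sign of $s'$ so that $h_0=ss'-Ae_p$ for a holomorphic function $e_p$. Then $u\equiv 2h_0e_p$ modulo $A$. Thus $u/(2h_0)$ has no poles on $C$, so it is the restriction of a cubic form $e$, and $e\equiv e_p$ modulo $A$ near $p$.

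The form $h=h_0+Ae$ satisfies \eqref{eq:local}, and $h^2-fg=A(2h_0e-u)+A^2e^2$ is divisible by $A^2$. The quotient $B$ has degree $2n-2m=6$. It is nonzero because $P$ and $Q$ do not have the same set of sides, so that $fg$ is not a square.
\end{proof}

We call a line a \emph{common side} if it is a side of both polygons, and a \emph{proper side} if it is a side of only one. Let $c$ be the number of common sides.

\begin{lemma}\label{lem:tau}
\begin{enumerate}
\item[(1)] If $L_i$ is a common side, then $\ell_i$ divides $h$ and $\ell_i^2$ divides $B$.
\item[(2)] If $L_i$ is a proper side, then $\tau_i=(h/A)|_{L_i}$ is a nonzero cubic form with $\tau_i^2=B|_{L_i}$.
\item[(3)] Let $L_i,L_j$ be proper sides and $p=p_{ij}$. If $p$ is a vertex, then $\tau_i(p)=\tau_j(p)$. If $p$ is a residual point and $\tau_i(p)=\tau_j(p)$, then $p\in R_Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $m$ points of $L_i\cap C$ belong to $R_P$ and to $R_Q$. By \eqref{eq:local}, $h$ is singular at each of them. Since $2m>n$, it vanishes on $L_i$. Now use \eqref{eq:sextic}.

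(2) The form $h$ vanishes at the $m$ simple zeros of $A|_{L_i}$, so $\tau_i$ is a cubic form, and \eqref{eq:sextic} gives $\tau_i^2=B|_{L_i}$. Suppose $\tau_i=0$. Then $\ell_i$ divides $h$ and $B$, and
\[ -(f/\ell_i)\,g=A^2\,(B/\ell_i)\quad\text{on } L_i. \]
The zeros of $f/\ell_i$ on $L_i$ are simple, so $g$ vanishes at the $m$ points of $L_i\cap C$. These points then belong to $R_Q$, so $g$ is singular at them. Hence $g$ vanishes on $L_i$, a contradiction.

(3) At a vertex, $A$ does not vanish and both values equal $h(p)/A(p)$. At a residual point, take multiples $x,y$ of $\ell_i,\ell_j$ as affine coordinates, scaled so that $A$ has linear part $x+y$. The quadratic part of $f$ is a nonzero multiple of $xy$. Comparing quadratic parts in $f\equiv s^2$ shows that $s$ has linear part $a(x-y)$ with $a\neq0$. So $h$ has linear part $as'(p)(x-y)$, and $\tau_j(p)=-\tau_i(p)=as'(p)$. If the two values agree, then $s'(p)=0$, which means $p\in R_Q$.
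\end{proof}

\subsection{Sextics with a large square factor}

Write $B=B_0G^2$ with $B_0$ squarefree. The degree of $B_0$ is $0$, $2$, $4$ or $6$, and the first two cases can be settled in the plane. By Lemma~\ref{lem:tau}, every common side is a component of $G$, so that $c\leq\deg G$. Moreover, $B_0$ restricts to a nonzero square on every proper side.

\begin{lemma}\label{lem:conic}
If $\deg B_0=2$, then $P$ and $Q$ form a Poncelet pair.
\end{lemma}

\begin{proof}
Here $G$ is a conic, so $P$ has at least $n-2\geq5$ proper sides. If $D=\{B_0=0\}$ were a pair of lines, all of these sides would pass through its singular point. So $D$ is smooth, and the proper sides are tangent to it. On a proper side we have $\tau_i=G\lambda_i$, where $\lambda_i$ is a linear form with $\lambda_i^2=B_0|_{L_i}$. The equation $w=\lambda_i$ lifts $L_i$ to a line on the smooth quadric surface $w^2=B_0$.

Suppose that two non-adjacent proper sides $L_i,L_j$ lift to different rulings. The lifts meet, so $\tau_i(p_{ij})=\tau_j(p_{ij})$, and $p_{ij}\in R_Q$ by Lemma~\ref{lem:tau}(3). The two sides of $Q$ through $p_{ij}$ are proper, because $P$ has no third side through this point. This gives four tangents of $D$ through one point, which is impossible. So if both rulings occurred, each would contain at most two of the lifts, whereas there are at least five in total.

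Hence the lifts belong to one ruling and are pairwise disjoint. At a vertex $v$ between two proper sides we get $\lambda_i(v)\neq\lambda_{i+1}(v)$ and $\tau_i(v)=\tau_{i+1}(v)$, so that $G(v)=0$. Any other vertex lies on a common side, hence on $G$. Thus $P$ is inscribed in $G$. As observed in Section~\ref{sec:adjoints}, $G$ then contains no side. So all sides are proper and $P$ is circumscribed about $D$. The same applies to $Q$.
\end{proof}

\begin{lemma}\label{lem:square}
If $\deg B_0=0$, then $n\leq8$ and $c\geq1$.
\end{lemma}

\begin{proof}
We may assume $B=G^2$, so that $(h-AG)(h+AG)=fg$. Let $\kappa$ be the product of the equations of the common sides, which divides both factors. Then
\[ h-AG=\kappa\alpha\beta',\qquad h+AG=\kappa\alpha'\beta,\qquad f=\kappa\alpha\alpha',\qquad g=\kappa\beta\beta' \]
for suitable products of linear forms $\alpha,\alpha',\beta,\beta'$, which we also regard as sets of lines. Comparing degrees, we find $\deg\alpha=\deg\beta=a$ and $\deg\alpha'=\deg\beta'=a'$ with $a+a'+c=n$.

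Let $L_i\in\alpha$, and let $L_j\neq L_i$ be a side in $\alpha$ or $\kappa$ that is not adjacent to $L_i$. Then $p_{ij}\in R_Q$. This is clear for $L_j\in\kappa$. For $L_j\in\alpha$ it follows from Lemma~\ref{lem:tau}(3), as $\tau_i$ and $\tau_j$ are both restrictions of $G$. Since $h+AG$ cuts out $R_P+R_Q$ on $C$, exactly two of its linear factors vanish at $p_{ij}$, and neither belongs to $\alpha'$. So $p_{ij}$ lies on $\beta$, and it is a node of $\beta$ if $L_j\in\alpha$.

Let $\nu$ and $\nu'$ be the numbers of neighbours of $L_i$ in $\alpha$ and in $\kappa$, so that $\nu+\nu'\leq2$. Counting the zeros of $\beta$ on $L_i$ gives $2(a-1-\nu)+(c-\nu')\leq a$, that is,
\begin{equation}\label{eq:count}
a+c\leq 2+2\nu+\nu' .
\end{equation}
In particular $a\leq 6<n$. So if $\alpha$ is nonempty, it has a member with $\nu\leq1$, and $a+c\leq5$. This bound also holds if $\alpha$ is empty, and likewise $a'+c\leq5$. Hence $a,a'\geq 2$ and $n\leq10-c$, which proves the lemma for $c\geq2$. If $c\leq1$, then some member of $\alpha$ is adjacent to a member of $\alpha'$. Applying \eqref{eq:count} to these two sides gives $a+c\leq4$ and $a'+c\leq4$, so again $n\leq8$.

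It remains to exclude $c=0$. In that case we may assume $a=4$, and \eqref{eq:count} gives $\nu\geq1$ for every member of $\alpha$. So $\alpha$ is a chain of four sides or consists of two chains of two. Either way it contains non-adjacent sides $L_i,L_j$ that both have $\nu=1$. Then $p_{ij}$ is a node of $\beta$, and each of $L_i,L_j$ contains a further node of $\beta$. But a node of an arrangement of four general lines is joined by lines of the arrangement to all other nodes except one. So $L_i$ or $L_j$ belongs to $\beta$, contradicting $c=0$.
\end{proof}

\section{Intersection calculus on double planes}\label{sec:planes}

We now assume $\deg B_0\in\{4,6\}$. Our references for surfaces are \cite{BHPV} and \cite{Huy}. Consider the family of plane curves
\[ F_t=f+2th+t^2g,\qquad t\in\P^1, \]
which joins $P$, at $t=0$, to $Q$, at $t=\infty$. Its fixed part is the product $\kappa$ of the common sides. Let $Z\subset\P^2\times\P^1$ be the surface defined by $F_t/\kappa$. By \eqref{eq:sextic}, the discriminant with respect to $t$ is $B_0$ times a square. So $Z$ is irreducible, and it is birational over $\P^2$ to the double plane $w^2=B_0$.

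For small $t$ the curve $F_t$ is nodal, and it is smooth outside small neighbourhoods of the points $p_{ij}$. Near $p_{ij}$, the Morse lemma with a parameter puts the family in the form $xy=\mu(t)$ with $\mu(0)=0$. We say that $p_{ij}$ \emph{persists} if $\mu$ vanishes identically. All residual points persist. Indeed, \eqref{eq:local} gives $F_t\equiv(s+ts')^2$ modulo $A^2$, so $F_t$ is singular at the nearby zero of $s+ts'$ on $C$.

For small $t\neq0$, the normalization of $F_t$ is therefore obtained from the $n$ disjoint spheres $L_i$ by joining $L_i$ to $L_{i+1}$ with a tube whenever $p_{i,i+1}$ does not persist. If some vertex persists, the general fibre of $Z\to\P^1$ is a union of rational curves. Otherwise it is irreducible of geometric genus one. In particular, $P$ has a persistent vertex if and only if $Q$ has one.

\subsection{Rational fibres}

We write $\rho$ for the Picard number. For a smooth projective surface $S$ fibred over a curve with connected fibres, we use the standard inequality
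\begin{equation}\label{eq:rank}
\rho(S)\geq2+\sum_{\text{fibres}}(\text{number of components}-1).
\end{equation}

\begin{lemma}\label{lem:rank}
Suppose that some vertex persists. Let $Y$ be a smooth projective surface with a morphism to $\P^2$, birational over $\P^2$ to $Z$, and let $\Gamma\subset Y$ be the transform of a general fibre of $Z\to\P^1$. Then
\[ 2(n-c)+2\leq\rho(Y)-K_Y\cdot\Gamma . \]
\end{lemma}

\begin{proof}
Choose a sequence of blow-ups $\sigma\colon S\to Y$ such that $S\to Z$ is a morphism. The general fibre $\Phi$ of $S\to\P^1$ is a disjoint union of $r$ smooth rational curves, for some $r\geq1$. Among the irreducible $\sigma$-exceptional curves, let $b$ dominate $\P^1$ and let $b'$ lie in fibres. Each of them has coefficient at least one in $K_S-\sigma^*K_Y$, so
\[ -2r=K_S\cdot\Phi\geq K_Y\cdot\Gamma+b . \]
Now apply \eqref{eq:rank} to the Stein factorization of $S\to\P^1$. At most $2r$ of its fibres lie over $0$ and $\infty$. Together they contain $2(n-c)$ curves that map onto the proper sides, and these are not exceptional. Every other fibre has a non-exceptional component, because its self-intersection is zero. Hence
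\[ \rho(Y)+b+b'=\rho(S)\geq 2+2(n-c)-2r+b' . \]
The two inequalities together give the claim.
\end{proof}

\begin{lemma}\label{lem:rational}
If some vertex persists, then $n=7$ and $c=1$.
\end{lemma}

\begin{proof}
First let $\deg B_0=4$, so that $c\leq1$. The quartic $B_0$ does not consist of four concurrent lines, since all proper sides would pass through their common point. Every other reduced quartic has only simple singularities. So the minimal resolution $Y$ of $w^2=B_0$ is a weak del Pezzo surface of degree two, with $K_Y=-H$ and $\rho(Y)=8$. Lemma~\ref{lem:rank} gives $2(n-c)+2\leq8+(n-c)$. Thus $n-c\leq6$, which forces $n=7$ and $c=1$.

Now let $\deg B_0=6$, so that $B$ is squarefree and $c=0$. We derive a contradiction. Let $v(t)$ be the node of $F_t$ that continues a persistent vertex $v$. Differentiating $F_t(v(t))=0$ shows that $h+tg$ vanishes at $v(t)$. Since
\[ A^2B=(h+tg)^2-gF_t \]
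and $A(v)\neq0$, the point $v(t)$ is a singular point of $B$. There are only finitely many of these, so $v(t)=v$ for all small $t$. Hence $f$, $h$ and $g$ are all singular at $v$. The quartic part of $fg$ at $v$ has four distinct linear factors and is not a square. So $B$ has multiplicity exactly four at $v$.

Blow up $v$, with exceptional curve $E$. Let $X$ be the double cover branched along the strict transform of $B$, which is reduced of class $6H-4E$. The surface $X$ is normal and Gorenstein. By the formulas for double covers, $\chi(\sO_X)=1$ and $K_X$ is the pullback of $-E$. The lines through $v$ induce a pencil of rational curves on the minimal resolution $Y$ of $X$, so $Y$ is rational and $\chi(\sO_Y)=\chi(\sO_X)$. The singularities of $X$ are therefore rational double points, and $K_Y$ is again the pullback of $-E$. We obtain $K_Y^2=-2$ and $\rho(Y)=12$. Moreover $-K_Y\cdot\Gamma=2$, the multiplicity of $F_t$ at $v$. Lemma~\ref{lem:rank} now gives $2n+2\leq14$, contrary to $n\geq7$.
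\end{proof}

\subsection{Fibres of genus one}

\begin{proposition}\label{prop:K3}
Suppose that no vertex persists. Then $B$ is squarefree, and the minimal resolution $Y$ of $w^2=B$ is a K3 surface. It carries a genus one fibration with fibres of types $I_a$ and $I_b$ that map onto $P$ and $Q$, where $a,b\geq n$ and $a+b\leq 20$.
\end{proposition}

\begin{proof}
The general curve $F_t$ is irreducible, so $c=0$. Normalizing $Z$ separates the two sheets at each residual point, and the fibre over $0$ becomes a cycle of $n$ lines. At a vertex the surface has the equation $xy=\mu(t)$ with $\mu\neq0$, so it is smooth or has a singularity of type $A_k$. The minimal resolution has a fibre of type $I_a$ with $a\geq n$. The same happens over $\infty$. Hence a relatively minimal model $S\to\P^1$ of $Z$ has fibres of types $I_a$ and $I_b$.

We have $K_S^2=0$, and all fibres have non-negative Euler number. Noether's formula gives $12\chi(\sO_S)\geq a+b\geq14$. So $\chi(\sO_S)\geq2$ and $p_g(S)\geq1$. On the other hand, the minimal resolution $Y$ of $w^2=B_0$ has canonical class $(\frac12\deg B_0-3)H-\Delta$ with $\Delta\geq 0$. Since $Y$ is birational to $S$, we must have $\deg B_0=6$ and $\Delta=0$, and $Y$ is a K3 surface. It is the minimal model of $S$, and $K_S^2=0$ shows that $S\cong Y$. Finally, \eqref{eq:rank} gives $a+b\leq\rho(Y)\leq20$.
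\end{proof}

This already shows $n\leq 10$. To exclude decagons we look at the K3 lattice modulo two.

\begin{lemma}\label{lem:ten}
In the situation of Proposition~\ref{prop:K3}, we have $n\leq9$.
\end{lemma}

\begin{proof}
Suppose $n=10$. Then both fibres have type $I_{10}$. Let $\Theta_0,\dots,\Theta_9$ and $\Theta'_0,\dots,\Theta_9'$ be their components in cyclic order, and let $\Phi$ be the fibre class. Each component maps isomorphically onto a side, so $H\cdot\Theta_i=H\cdot\Theta_i'=1$. Also $H^2=2$.

The space $V=H^2(Y,\Z)\otimes\mathbb{F}_2$ has dimension $22$ and carries the nondegenerate quadratic form $q(x)=x^2/2 \bmod 2$. Its Arf invariant is $0$, because $H^2(Y,\Z)\cong U^3\oplus E_8(-1)^2$. Let $W$ and $W'$ be the subspaces spanned by $\Theta_1,\dots,\Theta_8$ and by $\Theta_1',\dots,\Theta'_8$. They are orthogonal and isometric. They are nondegenerate of dimension $8$, as the lattice $A_8$ has determinant $9$. So $V_1=(W\oplus W')^\perp$ has dimension $6$ and Arf invariant $0$.

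Let $\bar H$ be the orthogonal projection of $H$ to $V_1$. The components of $H$ in $W$ and $W'$ correspond under the isometry $\Theta_i\mapsto\Theta_i'$, so $q(\bar H)=q(H)=1$. The space $V_1$ also contains $\Phi$ and the classes
\[ u=\Theta_1+\Theta_3+\dots+\Theta_9,\qquad u'=\Theta'_1+\Theta'_3+\dots+\Theta'_9 . \]
From $u^2=-10$ and $H\cdot u=5$ we get $q(u)=1$ and $\bar H\cdot u=1$. So $\bar H$ and $u$ span a nondegenerate plane of Arf invariant $1$. Its orthogonal complement $V_2$ in $V_1$ has dimension $4$ and Arf invariant $1$.

The classes $\Phi$ and $u+u'$ lie in $V_2$. The integral classes $\Phi$, $u+u'$ and $\Phi+u+u'$ have squares $0$, $-20$ and $-20$, so $q$ vanishes on all three. None of them is zero in $V$: the fibre class on a K3 surface is primitive, and a class divisible by $2$ has square divisible by $8$. So $V_2$ contains a plane on which $q$ vanishes. It is therefore hyperbolic, with Arf invariant $0$. This is a contradiction.
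\end{proof}

We can now list all the possibilities, with no assumption on $B_0$.

\begin{corollary}\label{cor:three}
Let $P,Q$ be distinct $n$-gons with the same adjoint pair, where $n\geq7$. Then one of the following holds.
\begin{enumerate}
\item[(1)] The polygons form a Poncelet pair.
\item[(2)] We have $n\leq9$, and the polygons are the images of two fibres of a genus one fibration on a K3 double plane.
\item[(3)] We have $n\leq8$, and the polygons have a common side.
\end{enumerate}
In particular, Statement $(*)$ holds for $n\geq10$.
\end{corollary}

\begin{proof}
For $\deg B_0\leq2$, use Lemmas~\ref{lem:conic} and~\ref{lem:square}. For $\deg B_0\geq4$, use Lemma~\ref{lem:rational} if a vertex persists, and Proposition~\ref{prop:K3} with Lemma~\ref{lem:ten} otherwise.
\end{proof}

\section{Convex polygons}\label{sec:convex}

We turn to Statement $(**)$. By \cite[Section 3.2]{polypols}, the adjoint $C$ of a convex polygon has no real singular points and is hyperbolic with respect to every interior point of the polygon. We recall what this implies; see \cite[Section 5]{HV}. The real curve consists of $\lfloor m/2\rfloor$ nested ovals, together with a pseudoline if $m$ is odd. The interior $K$ of the innermost oval contains the interior of the polygon, and every real line through a point of $K$ meets $C$ in $m$ distinct real points. The set $K$ is the image of an open convex cone $\widehat K\subset\R^3$. We choose $A$ real and positive on $\widehat K$. These choices involve only the curve $C$.

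\begin{lemma}\label{lem:sign}
Let $P$ be a convex $n$-gon with adjoint $C$. Let $e\in\widehat K$ represent an interior point of $P$, and scale the $\ell_i$ so that $\ell_i(e)=1$. Then $f\cdot\partial_eA\geq0$ at every real zero of $A$.
\end{lemma}

\begin{proof}
On $L_i$ we have $A=\gamma_i\prod_{j\neq i-1,i,i+1}\ell_j$ with a constant $\gamma_i\neq0$. Evaluating at an interior point of the corresponding edge shows $\gamma_i>0$. Take a general $x\in\R^3$ and put $x_i=\ell_i(x)$. The function $t\mapsto(A/f)(x+te)$ has a simple pole at each $t=-x_i$, with residue
\[ \frac{\gamma_i}{(x_{i-1}-x_i)(x_{i+1}-x_i)} . \]
The forms $\ell_i$ are the consecutive vertices of the dual convex polygon. So the cyclic sequence $(x_i)$ has just one local maximum and one local minimum, and the residue is negative at all poles except the first and the last.

The $n-2$ middle poles bound $m$ intervals, and on each of them the function runs from $-\infty$ to $+\infty$. This accounts for all $m$ zeros of $A(x+te)$. Hence these zeros are simple, and the derivative $\partial_eA/f$ is positive at each of them. The points obtained in this way are dense in $C(\R)$, and $f\cdot\partial_eA$ has even degree. The claim follows by continuity.
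\end{proof}

\begin{theorem}\label{thm:convex}
Two convex $n$-gons $P,Q$ with the same adjoint $C$ satisfy $\eta_P\cong\eta_Q$.
\end{theorem}

\begin{proof}
Choose $e,e'\in\widehat K$ over interior points of $P$ and $Q$, and normalize the equations $f$ and $g$ as in Lemma~\ref{lem:sign}. For a real zero $x\neq0$ of $A$, the derivative of $A$ at $x$ in a direction from $\widehat K$ never vanishes. So $\partial_eA(x)$ and $\partial_{e'}A(x)$ have the same sign, and Lemma~\ref{lem:sign} gives
\begin{equation}\label{eq:positive}
fg\geq0\quad\text{on } C(\R).
\end{equation}
We will construct a square root of $f/g$ on $C$.

A non-real point $[u+iv]$, with $u,v\in\R^3$, lies on a unique real line. The equation $\det(u,v,\cdot)$ of this line is determined by the point up to a positive factor. Put
\[ U_+=\{[u+iv] \mid \det(u,v,\cdot)>0\text{ on }\widehat K\}, \]
and let $U_-$ be the complex conjugate set. The disjoint union $U_+\sqcup U_-$ consists of the non-real points whose real line misses $K$. By hyperbolicity, it contains every non-real point of $C$. It contains no zero of $f$ or $g$, because every side of $P$ or $Q$ meets $K$.

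The set $U_+$ is a bundle of open half-planes over the convex set of linear forms $\xi$ with $\xi(e)=1$ that are positive on $\widehat K$. So $U_+$ is contractible, and $f/g$ has a continuous square root $\psi$ on it. Extend $\psi$ to $U_-$ by setting $\psi(\bar x)=\overline{\psi(x)}$. On $C\setminus C(\R)$, the function $\psi$ is locally the restriction of a holomorphic square root of $f/g$ on the plane. In particular, it is holomorphic and invertible at the singular points of $C$.

Now let $p\in C(\R)$. By \eqref{eq:positive}, the function $f/g$ has a meromorphic square root $\psi_p$ on a small disc around $p$ in $C$ that commutes with complex conjugation. The real points cut this disc into two conjugate halves, one in $U_+$ and one in $U_-$. Choose the sign of $\psi_p$ so that it agrees with $\psi$ on the first half. By conjugation it also agrees with $\psi$ on the second half.

Thus $\psi$ extends to a meromorphic function on $C$. Its square has divisor $2R_P-2R_Q$, so $R_P$ and $R_Q$ are linearly equivalent Cartier divisors.
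\end{proof}

\begin{remark}
By \cite{APSW}, the $864$ heptagons of a general quartic fall into $36$ groups of $24$, according to their theta characteristic. Theorem~\ref{thm:convex} shows that all the convex ones lie in a single group. So a general real quartic is the adjoint of at most $24$ convex heptagons.
\end{remark}

\section{Octagons and nonagons}\label{sec:examples}

To see that ten sides are needed, we construct convex polygons whose adjoint has a reflection symmetry that the polygon lacks. Use a complex coordinate $z$ on the real affine plane. If $\alpha_j\in\C$ are the counterclockwise vertices of a convex polygon around $0$, the forms $\ell_j=1+2\Re(\alpha_jz)$ define a convex polygon. Its adjoint is given by the well-known formula
\begin{equation}\label{eq:formula}
A=\sum_j\Delta_j\prod_{k\neq j,j+1}\ell_k,\qquad\Delta_j=\Im(\bar\alpha_j\alpha_{j+1});
\end{equation}
compare \cite{War}. Indeed, this polynomial vanishes at the residual points, is positive at $0$, and its terms of degree $n-2$ cancel telescopically.

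Suppose that a convex Poncelet polygon is invariant under a rotation of order $3$ or $4$ about $0$. Then so are its two smooth real conics, which must be circles centred at $0$. Hence the polygon is regular.

\begin{example}\label{ex:eight}
Take $\alpha_{2k}=i^k$ and $\alpha_{2k+1}=re^{i\phi}i^k$, where $r\neq1$ is close to $1$ and $\phi\neq\pi/4$ is close to $\pi/4$. This octagon has no reflection symmetry and is not a Poncelet polygon. The polynomial $A$ has degree at most $5$ and is invariant under $z\mapsto iz$. So $A=a(|z|^2)+\Re(bz^4)$ for a polynomial $a$ and some $b\in\C$. Every such polynomial is invariant under a reflection, and the reflected octagon is a second convex octagon with the same adjoint.\hfill$\Diamond$
\end{example}

\begin{proposition}\label{prop:nine}
There are two distinct convex nonagons that have the same adjoint and are not Poncelet polygons.
\end{proposition}

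\begin{proof}
Let $\theta=\pi/9$ and $\zeta=e^{2i\theta}$. For $(u,v)\in\C^2$ near $0$, put
\[ \alpha_j=\zeta^j(1+u\zeta^{3j}+v\zeta^{-3j}). \]
This defines a convex nonagon $P(u,v)$ with a rotation symmetry of order $3$. For $(u,v)\neq0$ it is not regular, hence not a Poncelet polygon. By symmetry, its adjoint has the form
\[ A=a(|z|^2)+2\Re(b_1z^3+b_2z^4\bar z+b_3z^6). \]
The coefficients $b_k$ are real analytic in $(u,v)$. Reflecting in the real axis shows that $b_k(\bar u,\bar v)=\overline{b_k(u,v)}$. They vanish at the origin, where $A$ is invariant under $z\mapsto\zeta z$. The polynomial $A$ is invariant under $z\mapsto-\bar z$ if
\begin{equation}\label{eq:mirror}
\Re b_1=\Re b_2=\Im b_3=0 .
\end{equation}
This reflection does not preserve $P(0,0)$, nor any nearby nonagon. So it is enough to find small nonzero solutions of \eqref{eq:mirror}.

We compute $b_1$ and $b_2$ to first order for real $u,v$. For a fixed $j$, write $\alpha=\alpha_j$, $\alpha'=\alpha_{j+1}$, $\alpha''=\alpha_{j+5}$ and $\sigma=\alpha\alpha'(\alpha+\alpha')$. The three terms of \eqref{eq:formula} with indices $j,j+3,j+6$ add up to
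\[ 3\Delta_j\bigl(1-3|\alpha''|^2|z|^2+2\Re(\alpha''^3z^3)\bigr)\bigl(1-|\alpha-\alpha'|^2|z|^2-2\Re(\sigma z^3)+\delta_j|z|^4\bigr) \]
with a real constant $\delta_j$. Hence
\[ b_1=3\sum_{j=0}^2\Delta_j(\alpha''^3-\sigma),\qquad b_2=3\sum_{j=0}^2\Delta_j\bigl(3|\alpha''|^2\sigma-|\alpha-\alpha'|^2\alpha''^3\bigr). \]
Put $\gamma=2\cos\theta$, so that $\gamma^3=3\gamma+1$, and put $\nu=e^{3i(2j+1)\theta}$. To first order in $u,v$ we have
\begin{align*}
\Delta_j&=\sin\theta\,\bigl(\gamma+((\gamma+1)u-v)\nu^{-1}+\cdots\bigr),\\
\alpha''^3&=-\nu\,\bigl(1-3v\nu^{-1}+\cdots\bigr),\\
\sigma&=\nu\,\bigl(\gamma+(\gamma^2+\gamma-2)v\nu^{-1}+\cdots\bigr),\\
|\alpha''|^2&=1-(u+v)\nu^{-1}+\cdots,\\
|\alpha-\alpha'|^2&=(4-\gamma^2)\bigl(1+((\gamma+1)u-\gamma v)\nu^{-1}+\cdots\bigr).
\end{align*}
The dots stand for constant multiples of $u\nu$ and $v\nu$. They do not contribute, because $\sum_j\nu=\sum_j\nu^2=0$. The linear parts of $b_1$ and $b_2$ are therefore
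\[ 9\sin\theta\,\bigl(-(\gamma+1)^2u+\gamma(3-\gamma)v\bigr)\quad\text{and}\quad 9\sin\theta\,\bigl((4\gamma+2)u-2(\gamma-1)v\bigr). \]
Their determinant is $81\sin^2\theta\,(4+10\gamma-8\gamma^2)$. It is nonzero, since $\gamma$ has degree three over $\mathbb{Q}$.

Now let $u,v$ be complex again. By the implicit function theorem, the first two equations in \eqref{eq:mirror} determine $(\Re u,\Re v)$ near $0$ as a function of $y=(\Im u,\Im v)$. By uniqueness and the symmetry under conjugation, this function is even. Substituting it into $\Im b_3$ gives a continuous odd function of $y\in\R^2$, which has a zero on every small circle around the origin.
\end{proof}

All the ingredients of the main result are now in place.

\begin{theorem}\label{thm:main}
Let $n\geq10$.
\begin{enumerate}
\item[(1)] Two distinct convex $n$-gons have the same adjoint if and only if they form a Poncelet pair. A convex $n$-gon is the only convex polygon with its adjoint if and only if it is not a Poncelet polygon.
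\item[(2)] Two distinct complex $n$-gons have the same adjoint pair if and only if they form a Poncelet pair. In particular, an $n$-gon with irreducible adjoint is determined by its adjoint pair.
\item[(3)] Every plane curve is the adjoint of only finitely many complex $n$-gons that are not Poncelet polygons.
\end{enumerate}
The equivalences in (1) and (2) fail for $n=8$ and for $n=9$.
\end{theorem}

\begin{proof}
Statements $(*)$ and $(**)$ hold by Corollary~\ref{cor:three} and Theorem~\ref{thm:convex}, so Lemma~\ref{lem:reduction} gives (1). Part (2) follows from $(*)$ and Proposition~\ref{prop:poncelet}. Part (3) follows from (2), because the Picard group of a reduced complex projective curve has finite $2$-torsion, so that $\omega_C$ has finitely many square roots. Example~\ref{ex:eight} and Proposition~\ref{prop:nine} show that (1) fails for $n=8,9$. By Theorem~\ref{thm:convex}, the polygons in these examples have the same adjoint pair, so (2) fails as well.
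\end{proof}

We do not know whether the theta characteristic can be omitted in (2) for polygons that are not convex.

\begin{thebibliography}{KPR+25}

\bibitem[APSW24]{APSW} D.~Agostini, D.~Plaumann, R.~Sinn and J.~L.~Wesner, \emph{Plane quartics and heptagons}, arXiv:2408.15759.

\bibitem[ABL17]{ABL} N.~Arkani-Hamed, Y.~Bai and T.~Lam, \emph{Positive geometries and canonical forms}, J. High Energy Phys. (2017), no.~11, Paper 39.

\bibitem[BHPV04]{BHPV} W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[Br\"u26]{Bru} C.~Br\"user, \emph{The geometry of polycons and a counterexample to Wachspress' conjecture}, arXiv:2603.18643.

\bibitem[BKP25]{BKP} C.~Br\"user, M.~Kummer and D.~Pavlov, \emph{Adjoints of polytopes: determinantal representations and smoothness}, arXiv:2507.01672.

\bibitem[Dar17]{Dar} G.~Darboux, \emph{Principes de g\'eom\'etrie analytique}, Gauthier-Villars, 1917.

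\bibitem[Dix02]{Dix} A.~C.~Dixon, \emph{Note on the reduction of a ternary quantic to a symmetrical determinant}, Proc. Cambridge Philos. Soc. \textbf{11} (1902), 350--351.

\bibitem[HV07]{HV} J.~W.~Helton and V.~Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

\bibitem[Huy16]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[KPR+25]{polypols} K.~Kohn, R.~Piene, K.~Ranestad, F.~Rydell, B.~Shapiro, R.~Sinn, M.-\c{S}.~Sorea and S.~Telen, \emph{Adjoints and canonical forms of polypols}, Doc. Math. \textbf{30} (2025), 275--346.

\bibitem[KR20]{KR} K.~Kohn and K.~Ranestad, \emph{Projective geometry of Wachspress coordinates}, Found. Comput. Math. \textbf{20} (2020), 1135--1173.

\bibitem[KSS18]{KSS} K.~Kohn, B.~Shapiro and B.~Sturmfels, \emph{Moment varieties of measures on polytopes}, arXiv:1807.10258.

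\bibitem[Sch07]{Sch} R.~E.~Schwartz, \emph{The Poncelet grid}, Adv. Geom. \textbf{7} (2007), 157--175.

\bibitem[Val12]{Val} J.~Vall\`es, \emph{A vector bundle proof of Poncelet theorem}, arXiv:1202.0002.

\bibitem[Wac75]{Wac} E.~L.~Wachspress, \emph{A rational finite element basis}, Academic Press, 1975.

\bibitem[War96]{War} J.~Warren, \emph{Barycentric coordinates for convex polytopes}, Adv. Comput. Math. \textbf{6} (1996), 97--108.

\end{thebibliography}
\end{document}
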